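\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Dtin}{\mathcal{D}_{\mathrm{TIN}}}
\newcommand{\Dtdma}{\mathcal{D}_{\mathrm{TDMA}}}
\newcommand{\Hg}{H_{\mathcal{G}}}
\newcommand{\Ig}{I_{\mathcal{G}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bbY}{\overline{\boldsymbol{Y}}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\err}{n\,O(\log\log P)}

\title{A Square-Root Law for the $K$-User Interference Channel\\ with Finite Precision CSIT:\\ How Far from Optimal is Treating Interference as Noise?}
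\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With perfect channel state information at the transmitters (CSIT), interference alignment can outperform power control and treating interference as noise (TIN) by a factor that is linear in the number of users $K$, even if every receiver hears its own transmitter at least as strongly as any other. How much of this advantage can any code retain when CSIT has finite precision? Previous answers cover special ranges of channel strengths. We answer the question, up to a constant factor, for the whole weak interference regime: the largest possible ratio between the sum generalized degrees of freedom (GDoF) of the interference channel and those of TIN is $\Theta(\sqrt K)$. The converse holds for all codes. It uses a sum-set inequality, based on Aligned Images bounds, to convert an arbitrary code into a power control rule. For topological interference management under fast fading, the same argument shows that TDMA achieves the entire DoF region within a factor $2\sqrt\chi$, where $\chi$ is the fractional chromatic number of the conflict graph. An explicit repetition scheme shows that both bounds have the right order.
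\end{abstract}

\section{Introduction}\label{sec:intro}

The simplest way to operate an interference network is to choose transmit powers and let every receiver treat interference as noise (TIN). Studies of degrees of freedom (DoF) and generalized degrees of freedom (GDoF) \cite{ETW} show that this can be very wasteful. A fully connected $K$-user interference channel has $K/2$ DoF under perfect channel state information at the transmitters (CSIT) \cite{CJ}, whereas TIN achieves one. However, the same network has only one DoF when CSIT is limited to finite precision \cite{LSW,AIS}. It is tempting to conclude that TIN is nearly optimal once channel uncertainty is taken into account. This leads to the question studied here: \emph{under finite precision CSIT, by what factor can the best code outperform TIN in a $K$-user interference channel?}

Chan, Wang and Jafar \cite{CWJ} proposed to approach such questions through extremal networks, that is, by maximizing the gain over all channel strengths in a regime. They showed that TIN is GDoF optimal in the so-called CTIN regime, which contains the regime of \cite{Geng}. In the larger SLS regime they showed that the extremal gain over TIN is $\Theta(\log K)$ if the transmitters are allowed to cooperate. Joudeh and Caire \cite{JC} extended this analysis to cellular networks. The SLS regime is defined by triangle inequalities among the channel strengths, and it leaves out much of the weak interference regime, in which one asks only that each receiver's own link be its strongest. For example, a network whose links are either present at full strength or absent lies in the SLS regime only if its connectivity is transitive. For the weak interference regime as a whole we know of no upper bound better than the trivial factor $K$.

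Our tool is the Aligned Images approach of Davoodi and Jafar \cite{AIS,Sumset}, and specifically the way in which Chan and Jafar \cite{ZIC} used it for secure communication over the $Z$-channel. They bounded the entropy of a received signal from below by the joint entropy of the top sub-sections of the \emph{individual} inputs, and combined these bounds through submodularity. The outcome is that, without precise CSIT, a receiver cannot cancel a sum of signals unless it can resolve the summands. In \cite{ZIC} this principle measures the cost of secrecy for two users. We use it without secrecy, for any number of users, as a limit on the total amount of interference that a receiver can remove.

\begin{table}[t]
\centering
\begin{tabular}{c|c|ccc}
Receiver & Hears transmitters & Slot 1: $x_1,x_2$ & Slot 2: $x_3,x_4$ & Slot 3: $x_1,x_3$\\\hline
1 & $1,3,4$ & $x_1$ & -- & --\\
2 & $1,2,4$ & $\ell(x_1,x_2)$ & -- & $x_1$\\
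3 & $1,2,3$ & -- & $x_3$ & --\\
4 & $2,3,4$ & -- & $\ell(x_3,x_4)$ & $x_3$
\end{tabular}
\caption{\it\small A toy example. Transmitter $k$ sends $x_k$ in the slots shown. The symbol $\ell$ stands for a linear combination whose coefficients are known to the receiver, and a dash marks a slot that the receiver ignores.}
\label{tab:toy}
\end{table}

The network in Table \ref{tab:toy} shows both where a gain comes from and what limits it. Any two of its users are joined by an interfering link, so TIN achieves one DoF. Yet four symbols are delivered in three slots, with no knowledge of the channel coefficients at the transmitters. Receivers 2 and 4 accept a collision, and both collisions are resolved by a single additional slot. Now suppose that we try to deliver $\sigma$ new symbols per slot in a large network in which any two users conflict. Intuitively, each desired symbol then arrives together with about $\sigma/2$ interfering symbols. If these have to be resolved one by one, a receiver spends about $\sigma/2$ slots per desired symbol. The $K$ receivers together can then collect about $2K/\sigma$ desired symbols per slot, which suggests that $\sigma$ is at most of order $\sqrt K$. The difficulty is to justify this count for arbitrary codes, which may use lattices, spread information over many slots and power levels, and reveal only fractions of symbols. We prove that the count gives the correct order for all weak interference networks, and that a larger version of the toy example attains it.

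The toy example is an instance of topological interference management (TIM) \cite{TIM}, so our results also bear on that problem. When the channel stays fixed, TIM is closely tied to index coding, where polynomial gaps between coding and fractional coloring are known \cite{BKL}. Fast fading behaves differently \cite{Coherence}. For that case, Naderializadeh and Avestimehr \cite{NA} introduced structured repetition coding, of which our scheme is an instance, and linear schemes were analyzed through matroids in \cite{NEA}. TDMA is known to be optimal for chordal bipartite topologies \cite{Chordal}. To our knowledge, the largest gain over TDMA under fast fading had not been determined even for linear schemes. A square-root law also appears in \cite{Binary}, but it compares two forms of TIN, with optimal and with on-off power control, and does not bound the gain from coding.

Some further ingredients have clear precedents. Separating the slots in which a receiver can resolve the individual inputs from the remaining slots is the basis of the linear converse of Lashgari, Avestimehr and Suh \cite{LAS} for delayed CSIT. Our Lemma \ref{lem:sumset} makes such a separation for arbitrary codes and at all power levels, using the alignment probability estimate of \cite{AIS}. The final steps of the converse use standard greedy and sample-and-delete constructions of independent sets \cite{AS}.

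Section \ref{sec:model} describes the model and Section \ref{sec:results} states and discusses the results. Achievability is proved in Section \ref{sec:ach} and the converse in Section \ref{sec:conv}. Section \ref{sec:conc} concludes.

\emph{Notation:} We write $[n]=\{1,\dots,n\}$ and $(x)^+=\max\{x,0\}$. Bold symbols collect $n$ channel uses. The quantities $\Hg$ and $\Ig$ are conditioned on the set $\cG$ of all channel coefficients. The function $\log$ has base 2, and $\ln$ is the natural logarithm.

\section{System Model}\label{sec:model}

\subsection{The Gaussian Interference Channel}
There are $K$ transmitter--receiver pairs, each node has one antenna, and all signals are real. In channel use $t$, Receiver $k$ observes
\begin{align}
Y_k(t)=\sum_{m=1}^K\sqrt{P^{\alpha_{km}}}\,G_{km}(t)X_m(t)+Z_k(t),\label{eq:model}
\end{align}
where the $Z_k(t)$ are independent standard Gaussian variables. The channel strengths $\alpha_{km}\ge0$ are known to all nodes. The messages $W_1,\dots,W_K$ are independent and uniform. Transmitter $m$ forms its codeword from $W_m$ and its own independent private randomness, subject to $\frac1n\sum_t\E X_m(t)^2\le1$.

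\subsection{Finite Precision CSIT}
The coefficients $\cG=\{G_{km}(t)\}$ are known to the receivers. They are independent of the messages, codewords and noise, and they satisfy the following condition from \cite{AIS}, in the form used in \cite{ZIC}.

\begin{definition}[Bounded density]\label{def:bd}
There are constants $\Delta>1$ and $f_{\max}$, independent of $n$ and $P$, with two properties. First, $1/\Delta<|g|<\Delta$ for every $g\in\cG$. Second, if $\cG_1,\cG_2\subset\cG$ are finite and disjoint, then $\cG_1$ has a conditional density given $\cG_2$, and this density is at most $f_{\max}^{|\cG_1|}$.
\end{definition}
Coefficients drawn independently and uniformly from a small interval around $1$ are an example. The definition excludes coefficients that stay exactly constant over time.

\subsection{Achievable Rates and GDoF Region}
A tuple $(R_1,\dots,R_K)$ is achievable if there are codes with $\lceil2^{nR_k}\rceil$ messages for User $k$ whose error probabilities vanish as $n\to\infty$. Put $L=\frac12\log P$. The GDoF region $\cD$ is the closure of the set of limits $d_k=\lim_{P\to\infty}R_k(P)/L$ of achievable tuples. We write $\cD_\Sigma$ for the largest value of $\sum_kd_k$ over $\cD$.

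\subsection{Treating Interference as Noise}
If Transmitter $k$ uses a Gaussian codebook of power $P^{r_k}$, with $r_k\in[-\infty,0]$, then TIN achieves \cite{Geng}
\begin{align}
d_k^{\mathrm{TIN}}(r)=\Big(\alpha_{kk}+r_k-\max\big\{0,\ \max_{j\ne k}(\alpha_{kj}+r_j)\big\}\Big)^+.\label{eq:tin}
\end{align}
The choice $r_k=-\infty$ switches a user off. Let $\Dtin\subseteq\cD$ be the closed convex hull of all nonnegative tuples dominated by some $d^{\mathrm{TIN}}(r)$. For weights $\mu\in\mathbb R_+^K$, let
\begin{align}
T_\mu(\alpha)=\sup_r\sum_k\mu_k\,d_k^{\mathrm{TIN}}(r).
\end{align}
We write $T$ for $T_\mu$ when all weights are $1$. The \emph{weak interference regime} consists of all nonzero matrices $\alpha$ with $\alpha_{kk}\ge\alpha_{km}$ for every $k,m$. The extremal gain over TIN is
\begin{align}
\eta_K=\sup\big\{\cD_\Sigma/T:\ \alpha\text{ is a }K\times K\text{ matrix in the weak interference regime}\big\}.
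\end{align}

\subsection{Topological Networks}
A network is \emph{topological} if $\alpha_{kk}=1$ and $\alpha_{km}\in\{0,1\}$ for all $k,m$. We say that Receiver $k$ hears Transmitter $m$ if $\alpha_{km}=1$. Links of strength $0$ lie at the noise floor, and all our proofs remain valid if these links are deleted.

The \emph{conflict graph} joins two distinct users if the receiver of either one hears the transmitter of the other. TDMA time-shares among independent sets of this graph. Its region $\Dtdma$ is the convex hull of their indicator vectors. The largest symmetric point of $\Dtdma$ has coordinates $1/\chi$, where $\chi\in[1,K]$ is the fractional chromatic number of the conflict graph. Finally, $d_{\mathrm{sym}}$ denotes the largest $d$ with $(d,\dots,d)\in\cD$.

\section{Results}\label{sec:results}

\subsection{Networks with Arbitrary Channel Strengths}
\begin{theorem}\label{thm:main}
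Let $\Lambda=\sum_k\max_m\alpha_{km}$. Under finite precision CSIT, for every matrix $\alpha$, every $d\in\cD$ and every $\mu\in\mathbb R_+^K$ with largest entry $\mu_{\max}$,
\begin{align}
\sum_k\mu_kd_k\le 2T_\mu+4\sqrt{\mu_{\max}\,\Lambda\,T_\mu}.\label{eq:main}
\end{align}
The extremal gain in the weak interference regime is $\eta_K=\Theta(\sqrt K)$. More precisely, for every $K$,
\begin{align}
\frac{\lfloor\sqrt K\rfloor^2}{2\lfloor\sqrt K\rfloor-1}\ \le\ \eta_K\ \le\ 4\sqrt K+2.\label{eq:eta}
\end{align}
If $\alpha_{kk}=1\ge\alpha_{km}$ for all $k,m$, then the entire region satisfies $\cD\subseteq(4\sqrt K+2)\,\Dtin$.
\end{theorem}

The networks that give the lower bound are topological. Hence \eqref{eq:eta} also holds if weak interference is defined to require $\alpha_{kk}\ge\alpha_{mk}$ in addition.

\subsection{Topological Networks}
\begin{theorem}\label{thm:tim}
Under finite precision CSIT, every topological network satisfies
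\begin{align}
\Dtdma\subseteq\cD\subseteq2\sqrt\chi\;\Dtdma,\qquad\text{and hence}\qquad\frac1\chi\le d_{\mathrm{sym}}\le\frac2{\sqrt\chi}.\label{eq:tim}
\end{align}
For every positive integer $\sigma$, there is a topological network with $\chi=\sigma^2$ and $d_{\mathrm{sym}}\ge1/(2\sigma-1)$. Thus the factor $2\sqrt\chi$ cannot be replaced by $\frac12\sqrt\chi$.
\end{theorem}

\subsection{How Far from Optimal is TIN?}
We record four observations.

\begin{enumerate}[leftmargin=*]
\item In the weak interference regime, $\Lambda$ is the sum GDoF that the users would obtain without interference. Since $T\le\Lambda$, \eqref{eq:main} gives $\cD_\Sigma\le6\sqrt{\Lambda T}$. So if any code retains a fraction $\rho$ of the interference-free sum GDoF, then TIN retains at least $\rho^2/36$, whatever the size of the network. The main promise of interference alignment is a constant fraction for arbitrarily many users. Under finite precision CSIT, this is possible only in networks where TIN already achieves a constant fraction.

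\item In a topological network the gain is controlled by local connectivity. Suppose each receiver hears at most $q$ interferers. Then every subgraph of the conflict graph has average degree at most $2q$, so $\chi\le2q+1$. The gain over TDMA is therefore at most $2\sqrt{2q+1}$. The network of Theorem \ref{thm:tim} with $\sigma=\lfloor\sqrt{q+1}\rfloor$ shows that the order $\sqrt q$ is attained.

\item Each assumption is needed.
\begin{enumerate}
\item \emph{Finite precision.} With perfect CSIT, the fully connected network has gain $K/2$ \cite{CJ}.
\item \emph{Weak interference.} Let $\alpha_{kk}=1$ and $\alpha_{km}=K$ for $m\ne k$. Every receiver can decode all messages at one GDoF each, whereas TIN can serve only one user. The gain is $K$.
\item \emph{No cooperation.} Let $K=2s$, and let all links be present except that Receiver $s+i$ hears only Transmitter $i$ among the first $s$ transmitters. The conflict graph is complete, so $T=1$ by Lemma \ref{lem:tintdma} below. If Transmitter $i$ is given $W_{s+i}$ for each $i\in[s]$, then $K/2$ DoF are achievable.
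\item \emph{Time variation.} Index the users by $\{\pm1\}^\ell$, with $\ell$ divisible by $4$, and connect two distinct users if their vectors are orthogonal. If the coefficients stay constant for $\ell$ slots, each user can spread its symbol along its own vector, which gives $d_{\mathrm{sym}}\ge1/\ell$. Frankl and R\"odl \cite{FR} proved that a subset of $\{\pm1\}^\ell$ with no orthogonal pair has size at most $(2-\epsilon)^\ell$, for an absolute constant $\epsilon>0$. So $\chi$ is exponential in $\ell$, and \eqref{eq:tim} fails for such block fading.
\end{enumerate}

\item For every $\epsilon>0$, it is NP-hard to approximate $d_{\mathrm{sym}}$ of a topological network within a factor $K^{1/2-\epsilon}$, with no restriction on the codes. To see this, regard a graph as a network with links in both directions along each edge, and suppose $\hat d\le d_{\mathrm{sym}}\le K^{1/2-\epsilon}\hat d$. The chromatic number lies between $\chi$ and $(1+\ln K)\chi$ \cite{Lovasz}. By \eqref{eq:tim}, it is at least $K^{\epsilon-1/2}/\hat d$ and at most
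\begin{align*}
\min\big\{K,\ 4(1+\ln K)/\hat d^2\big\}\le2\sqrt{K(1+\ln K)}\big/\hat d.
\end{align*}
These bounds differ by a factor $K^{1-\epsilon+o(1)}$. Approximating the chromatic number within $K^{1-\epsilon'}$ is NP-hard for every $\epsilon'>0$ \cite{Zuckerman}.
\end{enumerate}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:tim}: Achievability}\label{sec:ach}

We first note that power control adds nothing to TDMA in a topological network.

\begin{lemma}\label{lem:tintdma}
In a topological network, $\Dtin=\Dtdma$.
\end{lemma}
\begin{proof}
TDMA is a special case of TIN with time-sharing. Conversely, fix $r$, and let $J_k\subseteq(0,1]$ be the possibly empty interval
\begin{align*}
J_k=\Big(\max\big\{0,\max_{j\ne k}(\alpha_{kj}+r_j)\big\},\ 1+r_k\Big].
\end{align*}
Its length is $d_k^{\mathrm{TIN}}(r)$. If Receiver $k$ hears Transmitter $j\ne k$, then $J_k$ lies above $1+r_j$ and is disjoint from $J_j$. Thus $\{k:x\in J_k\}$ is an independent set for every $x$. Averaging over $x\in(0,1]$ gives $d^{\mathrm{TIN}}(r)\in\Dtdma$.
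\end{proof}

Arrange $\sigma^2$ users in a grid, labeled $(g,j)\in[\sigma]^2$ by row $g$ and column $j$. Let Receiver $(g,j)$ hear Transmitter $(h,i)$ if and only if
\begin{align}
(h=g\ \text{ and }\ i\le j)\qquad\text{or}\qquad(h\ne g\ \text{ and }\ i\ge j).\label{eq:grid}
\end{align}
Table \ref{tab:toy} is the case $\sigma=2$. For two users in the same row, the one in the later column hears the other. For two users in different rows, the one in the earlier or equal column hears the other. The conflict graph is therefore complete. Hence $\chi=\sigma^2$, and $T=1$ by Lemma \ref{lem:tintdma}.

The scheme uses one slot for each row and one slot for each column $i<\sigma$, for a total of $2\sigma-1$ slots. Transmitter $(g,i)$ has one unit-power symbol $x_{g,i}$. It sends this symbol in the slot of its row and, if $i<\sigma$, again in the slot of its column. Otherwise it is silent.

By \eqref{eq:grid}, in the slot of row $g$, Receiver $(g,j)$ hears a linear combination of $x_{g,1},\dots,x_{g,j}$. In the slot of column $i<j$, it hears only $x_{g,i}$. It rescales these $j-1$ observations, subtracts them from its row observation, and divides by the coefficient of $x_{g,j}$. All coefficient magnitudes lie between $1/\Delta$ and $\Delta$. The result is thus $\sqrt P\,x_{g,j}$ plus a disturbance whose power is bounded independently of $P$. Gaussian coding over repetitions of the scheme gives every user $1/(2\sigma-1)$ DoF. This proves the second part of Theorem \ref{thm:tim}.

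For general $K$, take $\sigma=\lfloor\sqrt K\rfloor$ and add $K-\sigma^2$ users who hear everyone and are heard by everyone. They remain silent in the scheme. The conflict graph is still complete, so $T=1$, while $\cD_\Sigma\ge\sigma^2/(2\sigma-1)$. This is the lower bound in \eqref{eq:eta}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:tim}: Converse}\label{sec:conv}

Fix a large $P$ and an achievable tuple $(R_1,\dots,R_K)$. Constants implied by $O(\cdot)$ depend only on $K,\alpha,\Delta$ and $f_{\max}$, and never on $n$, $P$ or the code. We assume $\alpha\ne0$, since otherwise $\cD=\{0\}$.

\subsection{Preliminaries}\label{sec:prelim}

\subsubsection{Definitions}
We measure power levels in bits. Let
\begin{align}
a_{km}=\lceil\alpha_{km}L\rceil,\qquad a_k^*=\max_ma_{km},\qquad A=\max_ka_k^*,\qquad\overline G_{km}(t)=2^{\alpha_{km}L-a_{km}}G_{km}(t).
\end{align}
Then $\sqrt{P^{\alpha_{km}}}G_{km}(t)=2^{a_{km}}\overline G_{km}(t)$ and $\log(A+1)=O(\log\log P)$. The factors that turn $G$ into $\overline G$ lie in $(\frac12,1]$. So $|\overline G_{km}(t)|<\Delta$, and the density bound of Definition \ref{def:bd} holds for $\overline G$ with $2f_{\max}$ in place of $f_{\max}$.

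\begin{definition}[Digits and top sub-sections]
Let $B_m(t,s)\in\{0,1\}$, $s\in[A]$, be the first $A$ binary digits of $X_m(t)-\lfloor X_m(t)\rfloor$, and put
\begin{align}
V_m(t)=\sum_{s=1}^AB_m(t,s)\,2^{-s}.
\end{align}
For an integer $b\le A$, the top-$b$ sub-section of $V_m(t)$ is $(V_m(t))^b=\lfloor2^bV_m(t)\rfloor$.
\end{definition}
The top-$b$ sub-section carries exactly the digits with $s\le b$, and it is zero if $b\le0$. We write $\bV=(\bV_1,\dots,\bV_K)$. The pairs $(W_m,\bV_m)$ are mutually independent, and are jointly independent of $\cG$.

\begin{definition}[Cuts]
A cut is a vector $\bs\in\{0,\dots,A\}^n$, and $|\bs|=\sum_ts(t)$. For Receiver $k$, the sub-sections above the cut $\bs$ form the integer array
\begin{align}
\phi_{k,\bs}(\bV)=\Big((V_m(t))^{a_{km}-s(t)}\Big)_{m\in[K],\,t\in[n]}.
\end{align}
\end{definition}
This array lists, separately for each transmitter, the digits that reach Receiver $k$ above level $s(t)$ in slot $t$.

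\subsubsection{Deterministic Model}
As in \cite{AIS}, we replace the received signals by noiseless integer outputs,
\begin{align}
\overline Y_k(t)=\Big\lfloor\sum_m2^{a_{km}}\,\overline G_{km}(t)\,V_m(t)\Big\rfloor.\label{eq:det}
\end{align}

\begin{lemma}\label{lem:det}
For a code of sufficiently large length and small error probability, and for all $k$,
\begin{align}
nR_k\le H(W_k)\le\Ig(W_k;\bbY_k)+O(n).
\end{align}
\end{lemma}
The proof is in Appendix \ref{app:det}. We fix such a code from now on.

\subsection{Useful Lemmas}

The first lemma is a sum-set inequality. In \cite{Sumset,ZIC} the sub-sections are fixed in advance and must satisfy a stacking condition. Here the transmitted signals determine the cut, and no condition is needed. The lemma says that, given the desired message, the output fills all levels below the cut and preserves the joint entropy of all sub-sections above it.

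\begin{lemma}\label{lem:sumset}
For each $k$ there is a cut $\btau_k$, which is a function of $(\bV,W_k)$, such that $\bS_k=(\btau_k,\phi_{k,\btau_k}(\bV))$ satisfies
\begin{align}
\Hg(\bbY_k\mid W_k)\ge\E|\btau_k|+H(\bS_k\mid W_k)-\err.\label{eq:sumset}
\end{align}
\end{lemma}
\begin{proof}
We drop the index $k$. For two possible values $v,v'$ of $\bV$, let $\pi(v,v')$ be the probability, over $\cG$, that they produce the same output sequence in \eqref{eq:det}. Define
\begin{align*}
\Gamma(t)=\max_m2^{a_m}|v_m(t)-v'_m(t)|<2^A,
\end{align*}
and let $s(t)$ be the least nonnegative integer with $\Gamma(t)<2^{s(t)}$. This defines a cut $\bs=\bs(v,v')$.

In each slot with $s(t)\ge1$, choose an index $m(t)$ that attains $\Gamma(t)$. Condition on all coefficients other than the chosen $\overline G_{m(t)}(t)$. Equality of the outputs requires
\begin{align*}
\Big|\sum_m2^{a_m}\overline G_m(t)\big(v_m(t)-v'_m(t)\big)\Big|<1.
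\end{align*}
This confines $\overline G_{m(t)}(t)$ to an interval of length $2/\Gamma(t)\le4\cdot2^{-s(t)}$, and the interval depends only on the conditioned coefficients. The joint density bound therefore gives
\begin{align}
\pi(v,v')\le C^n\,2^{-|\bs(v,v')|},\qquad C=\max\{1,8f_{\max}\}.\label{eq:align}
\end{align}
Moreover, $2^{a_m-s(t)}|v_m(t)-v'_m(t)|<1$ for all $m,t$. So for this cut, $\phi_{\bs}(v)$ and $\phi_{\bs}(v')$ differ by at most $1$ in every entry.

For any cut $\bs$, any integer array $z$ and any message value $w$, let
\begin{align*}
q_{\bs}(z\mid w)=\Pr\big(\|\phi_{\bs}(\bV)-z\|_\infty\le1\ \big|\ W=w\big).
\end{align*}
Grouping the values $v'$ according to $\bs(v,v')$ and applying \eqref{eq:align}, we obtain
\begin{align}
\sum_{v'}p(v'\mid w)\,\pi(v,v')&\le C^n\sum_{\bs}2^{-|\bs|}q_{\bs}(\phi_{\bs}(v)\mid w)\notag\\
&\le C^n(A+1)^n\max_{\bs}\,2^{-|\bs|}q_{\bs}(\phi_{\bs}(v)\mid w).\label{eq:count}
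\end{align}
Let $\btau(v,w)$ be the lexicographically first cut that attains this maximum.

Given $W=w$ and $\cG$, the probability of the output produced by $v$ is the total probability of all $v'$ that produce that same output. Averaging it over $\cG$ gives the left side of \eqref{eq:count}, because $(\bV,W)$ is independent of $\cG$. Jensen's inequality, applied to the average over $\cG$, now yields
\begin{align}
\Hg(\bbY\mid W)&\ge\E\Big[-\log\sum_{v'}p(v'\mid W)\,\pi(\bV,v')\Big]\notag\\
&\ge\E|\btau|+\E\big[-\log q_{\btau}(\phi_{\btau}(\bV)\mid W)\big]-n\log\big(C(A+1)\big).\label{eq:jensen}
\end{align}

Finally, $\sum_zq_{\bs}(z\mid w)=3^{Kn}$ for every $\bs$ and $w$. Hence $q_{\bs}(z\mid w)/\big(3^{Kn}(A+1)^n\big)$ is a probability mass function of the pair $(\bs,z)$. Since cross-entropy is at least entropy,
\begin{align}
\E\big[-\log q_{\btau}(\phi_{\btau}(\bV)\mid W)\big]\ge H(\bS\mid W)-n\log\big(3^K(A+1)\big).
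\end{align}
Substituting this into \eqref{eq:jensen} proves \eqref{eq:sumset}.
\end{proof}

It follows that the sub-sections above the cut contain the desired message, and that together they must fit within the receiver's range of power levels.

\begin{lemma}\label{lem:budget}
For each $k$,
\begin{align}
nR_k&\le I(W_k;\bS_k)+\err,\label{eq:contain}\\
H(\bS_k)&\le na_k^*+\err.\label{eq:fit}
\end{align}
\end{lemma}
\begin{proof}
Given $\bS_k$, each $2^{a_{km}}V_m(t)$ is known to lie in an interval of length $2^{\tau_k(t)}$. Given also $\cG$, the output $\overline Y_k(t)$ thus takes at most $(K\Delta+2)2^{\tau_k(t)}$ values. Therefore
\begin{align}
\Hg(\bbY_k)\le H(\bS_k)+\E|\btau_k|+O(n).
\end{align}
Subtracting \eqref{eq:sumset} and applying Lemma \ref{lem:det} gives \eqref{eq:contain}. Next,
\begin{align}
H(\bS_k)&\le H(W_k)+H(\bS_k\mid W_k)\notag\\
&\le\Ig(W_k;\bbY_k)+\Hg(\bbY_k\mid W_k)+\err\label{eq:fit1}\\
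&=\Hg(\bbY_k)+\err.\notag
\end{align}
Step \eqref{eq:fit1} uses Lemma \ref{lem:det}, inequality \eqref{eq:sumset}, and $|\btau_k|\ge0$. Since $|\overline Y_k(t)|\le K\Delta2^{a_k^*}+1$, we obtain \eqref{eq:fit}.
\end{proof}

Different receivers resolve different sets of digits from the same transmitter. To compare them, we use submodularity to assign a single weight to each digit. This reduces the code to a description of one random slot.

\begin{lemma}\label{lem:profile}
There are jointly distributed random levels $\tau_1,\dots,\tau_K\ge0$, random step functions $w_1,\dots,w_K:(0,\infty)\to[0,1]$, and a number $\delta=O(\log\log P)$, such that for every $k$,
\begin{align}
w_k(x)&=0\quad\text{for }x>a_{kk}-\tau_k,\label{eq:p1}\\
\E\int_0^\infty w_k(x)\,dx&\ge R_k-\delta,\label{eq:p2}\\
\E\sum_{m=1}^K\int_0^{(a_{km}-\tau_k)^+}w_m(x)\,dx&\le a_k^*+\delta.\label{eq:p3}
\end{align}
\end{lemma}
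\begin{proof}
Let $\btau=(\btau_1,\dots,\btau_K)$, so that $H(\btau)\le Kn\log(A+1)=\err$. Define the sets of digit positions
\begin{align*}
O_{km}=\{(t,s)\in[n]\times[A]:\ s\le a_{km}-\tau_k(t)\}.
\end{align*}
These sets are functions of $\btau$. Write $B_m[O]$ for the digits of Transmitter $m$ in the positions $O$. Given $\btau$, the variable $\bS_k$ is equivalent to $(B_m[O_{km}])_{m\in[K]}$.

Conditioning on $\btau$ may make the transmitters dependent, but only slightly. If $U$ and $U'$ are independent, then
\begin{align}
I(U;U'\mid\btau)\le I(U;U',\btau)=I(U;\btau\mid U')\le H(\btau).\label{eq:dep}
\end{align}
Let $\bV_{-k}=(\bV_m)_{m\ne k}$. Given $\btau$, the variable $\bS_k$ is a function of $\bV_{-k}$ and $B_k[O_{kk}]$. By \eqref{eq:dep},
\begin{align}
I(W_k;\bS_k)&\le H(\btau)+I(W_k;\bV_{-k}\mid\btau)+H(B_k[O_{kk}]\mid\btau)\notag\\
&\le2H(\btau)+H(B_k[O_{kk}]\mid\btau).\label{eq:own}
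\end{align}
The chain rule, data processing and \eqref{eq:dep} also give
\begin{align}
H(\bS_k)\ge H(\bS_k\mid\btau)&\ge\sum_m\Big(H(B_m[O_{km}]\mid\btau)-I(\bV_m;\bV_1,\dots,\bV_{m-1}\mid\btau)\Big)\notag\\
&\ge\sum_mH(B_m[O_{km}]\mid\btau)-KH(\btau).\label{eq:all}
\end{align}

Now fix a value of $\btau$, and let $H'$ denote entropy conditioned on that value. Order the positions $(t,s)$ lexicographically. For $(t,s)\in O_{mm}$, define
\begin{align*}
\omega_m(t,s)=H'\big(B_m(t,s)\ \big|\ \text{the digits of Transmitter $m$ in earlier positions of }O_{mm}\big).
\end{align*}
For all other positions let $\omega_m(t,s)=0$. These weights lie in $[0,1]$. By the chain rule,
\begin{align}
\sum_{(t,s)}\omega_m(t,s)=H'(B_m[O_{mm}]).\label{eq:base1}
\end{align}
For any set $O$ of positions, expand $H'(B_m[O\cap O_{mm}])$ in the same order. Each term is conditioned on a subset of the digits that appear in the corresponding weight. Hence
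\begin{align}
\sum_{(t,s)\in O}\omega_m(t,s)\le H'(B_m[O\cap O_{mm}])\le H'(B_m[O]).\label{eq:base2}
\end{align}

Draw $\btau$ from its distribution, and independently draw $t$ uniformly from $[n]$. Set $\tau_k=\tau_k(t)$. Set $w_m(x)=\omega_m(t,\lceil x\rceil)$ for $0<x\le A$, and $w_m(x)=0$ for $x>A$. Property \eqref{eq:p1} holds by construction. Property \eqref{eq:p2} follows from \eqref{eq:contain}, \eqref{eq:own} and \eqref{eq:base1}. Property \eqref{eq:p3} follows from \eqref{eq:fit}, \eqref{eq:all}, and \eqref{eq:base2} with $O=O_{km}$.
\end{proof}

We may think of $w_k(x)$ as the density of new, useful information that Transmitter $k$ sends $x$ bits below its full power. Inequality \eqref{eq:p3} charges Receiver $k$ for all such information that arrives above its cut, whoever sent it.

The last lemma is a weighted bound of Tur\'an type. It is important that each edge is charged only the smaller of its two weights. Otherwise, users who carry very different amounts of information would have to be treated separately.

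\begin{lemma}\label{lem:greedy}
Consider a finite graph with vertex weights $y_k\ge0$, and let $\Phi=\sum_{\{j,k\}}\min\{y_j,y_k\}$, where the sum is over all edges. For every $\theta>0$, there is an independent set $I$ with
\begin{align}
\sum_ky_k\le(1+\theta)\sum_{k\in I}y_k+\frac\Phi\theta.
\end{align}
\end{lemma}
\begin{proof}
Order the vertices by nonincreasing weight. Let $F_k$ be the total weight of the neighbors of $k$ that come after it, so that $\sum_kF_k=\Phi$. Discard the vertices with $F_k>\theta y_k$. Their total weight is at most $\Phi/\theta$.

Scan the remaining vertices in order, and add a vertex to $I$ whenever it has no neighbor in $I$. Every scanned vertex is either in $I$ or is a later neighbor of a member of $I$. The scanned vertices therefore have total weight at most $\sum_{k\in I}(y_k+F_k)\le(1+\theta)\sum_{k\in I}y_k$.
\end{proof}

\subsection{The Weighted-Sum Bound in Theorem \ref{thm:main}}

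Fix a realization of the levels and functions in Lemma \ref{lem:profile}. Put $M_k=\int_0^\infty w_k(x)\,dx$, and consider only users with $M_k>0$. Let $s_k>0$ be the least number with
\begin{align}
\int_0^{s_k}w_k(x)\,dx=M_k/2.
\end{align}
We will reduce the power of Transmitter $k$ by $s_k$ bits. The other half of $M_k$ lies between $s_k$ and $a_{kk}-\tau_k$, by \eqref{eq:p1}. Since $w_k\le1$,
\begin{align}
a_{kk}-s_k\ge\tau_k+M_k/2.\label{eq:signal}
\end{align}

For $j\ne k$, say that $j$ \emph{disturbs} $k$ if $a_{kj}-s_j>\tau_k$. In that case $a_{kj}-\tau_k>s_j$, so
\begin{align}
\int_0^{(a_{kj}-\tau_k)^+}w_j(x)\,dx\ge M_j/2.\label{eq:charge}
\end{align}
Join two users by an edge if either one disturbs the other, and give User $k$ the weight $y_k=\mu_kM_k/2$. An edge on which $j$ disturbs $k$ has $\min\{y_j,y_k\}\le\mu_{\max}M_j/2$. By \eqref{eq:charge}, the quantity $\Phi$ of Lemma \ref{lem:greedy} satisfies
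\begin{align}
\Phi\le\mu_{\max}\sum_{k=1}^K\sum_{j\ne k}\int_0^{(a_{kj}-\tau_k)^+}w_j(x)\,dx.\label{eq:phi}
\end{align}

Let $I$ be any independent set. Evaluate \eqref{eq:tin} for the matrix $a=(a_{km})$, with $r_k=-s_k$ for $k\in I$ and $r_k=-\infty$ otherwise. At each Receiver $k\in I$, the noise level $0$ and all interference levels are at most $\tau_k$. By \eqref{eq:signal}, User $k$ obtains at least $M_k/2$. Hence
\begin{align}
\sum_{k\in I}y_k\le T_\mu(a)\le L\,T_\mu(\alpha)+\sum_k\mu_k.\label{eq:indep}
\end{align}
The second inequality holds for two reasons. First, $T_\mu(L\alpha)=L\,T_\mu(\alpha)$. Second, rounding the entries of $L\alpha$ upward raises each desired signal by less than $1$ and lowers no interference level.

Apply Lemma \ref{lem:greedy} with a fixed $\theta>0$, substitute \eqref{eq:phi} and \eqref{eq:indep}, and take expectations. By \eqref{eq:p2}, \eqref{eq:p3} and $\sum_ka_k^*\le L\Lambda+K$,
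\begin{align}
\frac12\sum_k\mu_k(R_k-\delta)\le(1+\theta)\Big(L\,T_\mu(\alpha)+\sum_k\mu_k\Big)+\frac{\mu_{\max}}\theta\big(L\Lambda+K+K\delta\big).
\end{align}
Dividing by $L$ and letting $P\to\infty$ gives
\begin{align}
\sum_k\mu_kd_k\le2(1+\theta)T_\mu+\frac{2\mu_{\max}\Lambda}\theta.
\end{align}
The infimum over $\theta>0$ is the right side of \eqref{eq:main}.

In the weak interference regime, $\Lambda=\sum_k\alpha_{kk}$. Serving one user alone shows that $T\ge\alpha_{kk}$ for each $k$, so $\Lambda\le KT$. Then \eqref{eq:main} with unit weights gives $\cD_\Sigma\le(4\sqrt K+2)T$, which is the upper bound in \eqref{eq:eta}.

If $\alpha_{kk}=1\ge\alpha_{km}$ for all $k,m$, then $\Lambda=K$ and $T_\mu\ge\mu_{\max}$. So $\sum_k\mu_kd_k\le(4\sqrt K+2)T_\mu$ for every $\mu\in\mathbb R_+^K$. The set $\Dtin$ is compact, convex and downward closed in $\mathbb R_+^K$, and its support function at $\mu$ is $T_\mu$. It follows that $d\in(4\sqrt K+2)\Dtin$. This completes the proof of Theorem \ref{thm:main}.\hfill$\square$

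\subsection{The Outer Bound in Theorem \ref{thm:tim}}

In a topological network, $a_{km}=A=\lceil L\rceil$ whenever Receiver $k$ hears Transmitter $m$. Let $N_k$ be the set of transmitters other than $k$ that Receiver $k$ hears.

Draw the variables of Lemma \ref{lem:profile}. Independently draw $x$ uniformly from $(0,A]$, and set $u_k=w_k(x)\in[0,1]$. By \eqref{eq:p1}, $u_k$ vanishes unless $x\le A-\tau_k$. Thus \eqref{eq:p2} and \eqref{eq:p3} imply
\begin{align}
\E u_k\ge\frac{R_k-\delta}A,\qquad\E\Big[u_k\sum_{j\in N_k}u_j\Big]\le1+\frac\delta A.\label{eq:moments}
\end{align}

Fix $p\in(0,1]$. Given $u_1,\dots,u_K$, mark each User $k$ independently with probability $pu_k$. Let $I$ consist of the marked users $k$ for which no member of $N_k$ is marked. No member of $I$ hears another, so $I$ is an independent set of the conflict graph. Consequently the vector $(\Pr(k\in I))_{k\in[K]}$ belongs to $\Dtdma$. By the union bound and \eqref{eq:moments},
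\begin{align}
\Pr(k\in I)\ge\E\Big[pu_k\Big(1-p\sum_{j\in N_k}u_j\Big)\Big]\ge p\,\frac{R_k-\delta}A-p^2\Big(1+\frac\delta A\Big).
\end{align}
Let $P\to\infty$. Since $\Dtdma$ is compact, for every $d\in\cD$ there is $z\in\Dtdma$ with
\begin{align}
z_k\ge pd_k-p^2\qquad\text{for all }k.
\end{align}

Choose $p=1/\sqrt\chi$. The point $(p^2,\dots,p^2)=(1/\chi,\dots,1/\chi)$ also belongs to $\Dtdma$. Its average with $z$ gives User $k$ at least $pd_k/2$. Hence $d\in2\sqrt\chi\,\Dtdma$. Restricting to symmetric points gives $d_{\mathrm{sym}}\le2\sqrt\chi/\chi=2/\sqrt\chi$. This completes the proof of Theorem \ref{thm:tim}.\hfill$\square$

\section{Conclusion}\label{sec:conc}

Under finite precision CSIT and weak interference, the largest gain that coding can provide over TIN in a $K$-user interference channel is of order $\sqrt K$. Channel uncertainty thus removes the linear gain of interference alignment, but it does not make TIN approximately optimal. The gain that remains is attained, up to a constant, by sending each symbol at most twice. The reason no code does better is the principle identified in \cite{ZIC}: interference that is to be cancelled must be resolved transmitter by transmitter, and each receiver can resolve only a limited amount.

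Three questions are left open. We have not determined the leading constant of $\eta_K$, which is bounded here between $1/2$ and $4$. When the direct links have unequal strengths, our $O(\sqrt K)$ guarantee concerns the sum GDoF and not the entire region. Finally, our converse requires the coefficients to vary in every channel use, and it does not cover longer coherence times.

\appendix
\section{Proof of Lemma \ref{lem:det}}\label{app:det}

We have $nR_k\le H(W_k)\le nR_k+1$. If the length is large enough and the error probability small enough, Fano's inequality gives
\begin{align}
H(W_k)\le\Ig(W_k;\bY_k)+n.\label{eq:fano}
\end{align}

Let $\boldsymbol U$ collect the integer parts $U_m(t)=\lfloor X_m(t)\rfloor$. Comparison with the probability mass function $2^{-|u|}/3$ on the integers gives
\begin{align*}
H(U_m(t))\le\log3+\E|U_m(t)|\le\log3+1+\E|X_m(t)|.
\end{align*}
The power constraint implies $\sum_t\E|X_m(t)|\le n$, so $H(\boldsymbol U)\le4Kn$.

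Since $0\le X_m(t)-U_m(t)-V_m(t)<2^{-A}$ and $a_{km}\le A$, we can write
\begin{align}
Y_k(t)=\sum_m2^{a_{km}}\overline G_{km}(t)U_m(t)+\overline Y_k(t)+E_k(t)+Z_k(t),
\end{align}
where $|E_k(t)|\le K\Delta+1$. The noise $\boldsymbol Z_k$ is independent of $(W_k,\boldsymbol U,\bbY_k,\boldsymbol E_k,\cG)$. Therefore
\begin{align}
\Ig(W_k;\bY_k)&\le\Ig(W_k;\bbY_k)+H(\boldsymbol U)+\Ig(W_k;\boldsymbol E_k+\boldsymbol Z_k\mid\boldsymbol U,\bbY_k)\notag\\
&\le\Ig(W_k;\bbY_k)+4Kn+h(\boldsymbol E_k+\boldsymbol Z_k)-h(\boldsymbol Z_k)\notag\\
&\le\Ig(W_k;\bbY_k)+4Kn+\frac n2\log\big(1+(K\Delta+1)^2\big).
\end{align}
The last step uses the Gaussian upper bound on differential entropy. Together with \eqref{eq:fano}, this proves the lemma.\hfill$\square$

\end{document}
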